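\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dz}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Global hypoellipticity for operators and systems of tube type]{A characterization of global hypoellipticity for pseudo-differential operators and systems of tube type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35H10, 35N10, 35S05; Secondary 58J10}

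\begin{abstract}
We characterize the global hypoellipticity of $L=D_t+q(t,D_x)$ on $\T^1\times\T^N$ and, more generally, of the involutive system $\LL=d_t+i\omega(t,D_x)\wedge$ on $M\times\T^N$, where $M$ is any closed manifold. The symbol is only assumed to grow polynomially. We also determine when $\LL$ has closed range. On the torus we obtain the sharp relation between the growth of the symbol and the order of vanishing of the coefficients, and we classify sums of homogeneous operators. For every smooth closed real $1$-form $b$, in any dimension, we prove that $d_t+ib\wedge\partial_x$ has closed range exactly when the semilevel sets of a primitive of $b$ on the minimal covering are connected. The proof uses the fact, established here, that a smooth closed $1$-form is exact near its zero set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the global regularity of the operators
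\begin{equation}\label{L}
L=D_t+q(t,D_x),\quad (t,x)\in\T^1\times\T^N,
\end{equation}
whose main example has symbol $q(t,\xi)=(a+ib)(t)p(\xi)$, with $p=\alpha+i\beta$, and of the overdetermined systems
\begin{equation}\label{S}
\LL u=\sum_{\xi\in\Z^N}\big(d_t\widehat u(t,\xi)+i\,\widehat u(t,\xi)\,\omega_\xi(t)\big)e^{ix\cdot\xi},\quad (t,x)\in M\times\T^N.
\end{equation}
Here $\T=\R/2\pi\Z$, $M$ is a closed connected Riemannian manifold of dimension $n\geqslant1$, and $\widehat u(t,\xi)$ are the partial Fourier coefficients in $x$. Each $\omega_\xi$ is a smooth closed complex $1$-form on $M$, and our only standing assumption is that
\begin{equation}\label{temp}
\|\omega_\xi\|_{C^k}\ \text{ grows at most polynomially in $\xi$, for each } k.
\end{equation}
The choice $M=\T^1$, $\omega_\xi=q(t,\xi)\,dt$ gives \eqref{L}. Symbols that are linear in $\xi$ give the tube structures of corank $N$. We call $\LL$ \emph{globally hypoelliptic} when every distribution $u$ with $\LL u$ smooth is itself smooth, and \emph{globally solvable} when $\LL$, acting on smooth functions, has closed range in the $C^\infty$ topology.

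For vector fields on $\T^2$ the problem was solved by S. Greenfield and N. Wallach \cite{GW} and by J. Hounie \cite{H}. Our starting point is the work of F. de \'Avila Silva, R. Gonzalez, A. Kirilov and C. de Medeira \cite{AGKM} on $D_t+(a+ib)(t)P(D_x)$. They showed that the operator $L_0$ with averaged coefficients must be globally hypoelliptic, and they gave a characterization when $\alpha$ or $\beta$ is $O(\log|\xi|)$ (\cite[Theorem 4.2]{AGKM}; we use the numbering of the arXiv version). Outside this range they obtained separate necessary and sufficient conditions. These results were partly extended in \cite{AM} to the systems $D_{t_j}+c_j(t_j)P_j(D_x)$.

The global solvability of the single operator \eqref{L} was later described by R. Gonzalez \cite{G}, by means of Diophantine conditions and of the super-logarithmic oscillation of the symbol. This is the closest result to our case $n=1$. We have not been able to compare the statements in detail, and we claim no priority for the general criterion in that case.

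When $n\geqslant2$, the results known to us restrict the forms or the manifold. Real forms are well understood in any corank \cite{BCM,AFJR}. For complex forms of corank one, A. Bergamasco, P. Cordaro and P. Malagutti \cite{BCM} characterized global hypoellipticity under a regularity assumption on the characteristic set. J. Hounie and G. Zugliani treated real analytic forms and Morse forms \cite{HZ1,HZ2}, and smooth forms on surfaces, with partial results in higher dimension \cite{HZ3}.

In Section \ref{s2} we remove all these restrictions. We prove that $\LL$ is globally hypoelliptic if and only if, for large $\xi$, every point of $M$ is the base of a loop with three properties: its length is polynomial in $|\xi|$, the primitive of $\Im\omega_\xi$ falls by $O(\log|\xi|)$ along it, and its period stays at a polynomially bounded distance from $2\pi\Z$ (Theorem \ref{main}). The same construction characterizes global solvability (Theorem \ref{solv}).

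In Section \ref{s3} we make the criterion explicit on the torus. The operator \eqref{L} is globally hypoelliptic exactly when $L_0$ is and
\[
\max_{I}\Big|\int_I\Im q(t,\xi)\,dt\Big|-\Big|\int_0^{2\pi}\Im q(t,\xi)\,dt\Big|=O(\log|\xi|),
\]
where $I$ runs over the arcs of $\T^1$ (Theorem \ref{single}). We also characterize the systems of \cite{AM} (Theorem \ref{product}), find the optimal form of the result of \cite{AGKM} on orders of vanishing (Theorem \ref{order}), and classify sums of homogeneous operators of arbitrary degrees (Theorem \ref{hom}).

Section \ref{s4} treats $\omega_\xi=p(\xi)(a+ib)$ with $p$ real. We prove that a smooth closed form is exact near its zeros (Proposition \ref{exact}), and this reduces the criterion to conditions on the bounded components of the semilevel sets (Theorem \ref{real}). In particular, the topological characterization of \cite{HZ1} holds for \emph{every} smooth form $b$, in every dimension (Corollary \ref{imag}). When $a\neq0$, the Diophantine conditions on these components must hold uniformly, as Example \ref{counter} shows in dimension three.

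As in the works above, the coefficients do not depend on $x$. We consider only the first operator of the complex defined by \eqref{S}. For related recent developments see \cite{ADLN,CKMT,CKW}.

\section{The variable coefficient systems}\label{s2}

For a closed form $\omega$ we write $d_\omega v=dv+iv\omega$, and we abbreviate $d_{\omega_\xi}$ to $d_\xi$. A series $\sum v_\xi(t)e^{ix\cdot\xi}$ with smooth coefficients defines a distribution if $\|v_\xi\|_\infty$ is bounded. It is smooth if and only if $\|v_\xi\|_{C^k}$ decays rapidly for each $k$. We fix $m\geqslant1$ such that $\|\omega_\xi\|_\infty\leqslant|\xi|^m$ for large $\xi$.

Paths are rectifiable and parametrized by arc length. We denote by $\ell(\gamma)$ the length of $\gamma$, by $\gamma^{-1}$ the reversed path, and by $\gamma\gamma'$ a concatenation. For $z\in\mathbb C$ we put $\dz{z}=\dist(z,2\pi\Z)$. This function is even and subadditive, and
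\begin{equation}\label{exp}
|e^{iz}-1|\geqslant c\min\{1,\dz z\},\qquad |e^{iz}-1|\leqslant2\dz z\ \text{ if }\ \dz z\leqslant1,
\end{equation}
with an absolute constant $c>0$.

\begin{definition}
The \emph{descent} of a path $\gamma$ with respect to a real closed form $b$ is
\[
h(\gamma,b)=\max_{0\leqslant s\leqslant\ell(\gamma)}\Big(-\int_{\gamma|[0,s]}b\Big)\geqslant0 .
\]
A loop $\gamma$ is \emph{$(K,\xi)$-admissible} if
\[
\ell(\gamma)\leqslant|\xi|^K,\qquad h(\gamma,\Im\omega_\xi)\leqslant K\log|\xi|,\qquad \dz{\textstyle\int_\gamma\omega_\xi}\geqslant|\xi|^{-K}.
\]
\end{definition}

\begin{theorem}\label{main}
The system $\LL$ is globally hypoelliptic if and only if there is $K\geqslant2$ such that, for all $|\xi|\geqslant K$, every point of $M$ is the base point of a $(K,\xi)$-admissible loop.
\end{theorem}

\subsection{Necessity}

As in H\"ormander's method for necessary conditions, we cut off a local solution where it has become small. The local solution is in general multivalued, so we choose its branches along a tree.

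\begin{lemma}\label{quasi}
There are constants $C_0$ and $C_k'$, $k\geqslant0$, depending only on $M$, with the following property. Let $\omega$ be closed, $b=\Im\omega$, $\Lambda\geqslant\max\{C_0,\|\omega\|_\infty\}$ and $t_0\in M$. Let $H>0$ and $\epsilon\geqslant0$ satisfy $\epsilon+e^{-H}\leqslant1/C_0$. Assume that $\dz{\int_\gamma\omega}\leqslant\epsilon$ for every loop $\gamma$ based at $t_0$ with $\ell(\gamma)\leqslant C_0\Lambda^{n-1}$ and $h(\gamma,b)\leqslant H+4$. Then there is $v\in C^\infty(M)$ such that
\begin{equation}\label{qm}
\|v\|_\infty=1,\qquad \|d_\omega v\|_{C^k}\leqslant C_k'(\Lambda+\|\omega\|_{C^k})^{k+1}(\epsilon+e^{-H}),\quad k\geqslant0 .
\end{equation}
Moreover, $v$ vanishes at each point that cannot be reached from $t_0$ by a path of descent at most $H+4$.
\end{lemma}

\begin{proof}
Set $\rho=1/\Lambda$. For $C_0$ large, $10\rho$ is smaller than the injectivity radius. Let $X\ni t_0$ be a maximal $\rho$-separated subset of $M$, so that $\#X\leqslant C\rho^{-n}$. The balls of radius $\rho$ centred on $X$ cover $M$, and the balls $D_y$ of radius $2\rho$, $y\in X$, have bounded overlap. Hence there is a partition of unity $\phi_y\in C_c^\infty(D_y)$ with $0\leqslant\phi_y\leqslant1$ and $\|\phi_y\|_{C^k}\leqslant C_k\Lambda^k$. Call two distinct points $y,y'\in X$ \emph{neighbours} if their distance is less than $4\rho$. The minimizing geodesic $[y,y']$ then satisfies $\int_{[y,y']}|\omega|\leqslant4$.

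We construct a set $S\subset X$ and paths $\sigma_y$ from $t_0$ to $y\in S$. Start with $S=\{t_0\}$ and the constant path. If some $y\in S$ has a neighbour $y'\notin S$ with $\int_{\sigma_y[y,y']}b\geqslant-H$, add $y'$ to $S$ and put $\sigma_{y'}=\sigma_y[y,y']$. Repeat until no point can be added. For $y\in S$ we have
\[
\ell(\sigma_y)\leqslant4\rho(\#X-1),\qquad \int_{\sigma_y}b\geqslant-H,\qquad h(\sigma_y,b)\leqslant H+4 .
\]
Define $c_y=\exp(-i\int_{\sigma_y}\omega)$ for $y\in S$, and $c_y=0$ for $y\in X\setminus S$. Then $c^*=\max|c_y|\geqslant1$. We claim that, for all neighbours $y,y'$,
\begin{equation}\label{edge}
\big|c_{y'}-c_y\,e^{-i\int_{[y,y']}\omega}\big|\leqslant e^4(2\epsilon+e^{-H})\,c^* .
\end{equation}
Exchanging $y$ and $y'$ multiplies the left side by at most $e^4$. So it suffices to bound it by $(2\epsilon+e^{-H})c^*$ for one of the two orders.

If neither point is in $S$, the left side vanishes. If $y\in S$ and $y'\notin S$, it equals $\exp\int_{\sigma_y[y,y']}b$, which is less than $e^{-H}$ because $y'$ was not added. If both are in $S$, let $\gamma=\sigma_y[y,y']\sigma_{y'}^{-1}$ and $z=\int_\gamma\omega$. Exchanging the points changes $z$ into $-z$, so we may assume $\Im z\geqslant0$. Along $\sigma_y[y,y']$ the running integral of $b$ is at least $-H-4$. On the way back, at the point $\sigma_{y'}(s)$, it equals $\Im z+\int_{\sigma_{y'}|[0,s]}b\geqslant-H-4$. Also $\ell(\gamma)\leqslant8\rho\,\#X\leqslant C_0\Lambda^{n-1}$. Therefore $\dz z\leqslant\epsilon$, and the left side of \eqref{edge} is $|c_{y'}|\,|1-e^{-iz}|\leqslant2\epsilon c^*$. This proves the claim.

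On $D_y$ let $E_y(t)=\exp(-i\int_{[y,t]}\omega)$ and $v_y=c_yE_y$. Since $\omega$ is closed, $dE_y=-iE_y\omega$. Thus $|E_y|\leqslant e^2$ and $\|E_y\|_{C^k}\leqslant C_k(1+\|\omega\|_{C^k})^k$. On $D_y\cap D_{y'}$,
\[
v_{y'}-v_y=\big(c_{y'}-c_y\,e^{-i\int_{[y,y']}\omega}\big)E_{y'} .
\]
Put $w=\sum_y\phi_yv_y$. On $D_y$ we have
\[
w-v_y=\sum_{y'}\phi_{y'}(v_{y'}-v_y),\qquad d_\omega w=\sum_{y'}(v_{y'}-v_y)\,d\phi_{y'} .
\]
Evaluate the first identity at a point $y$ with $|c_y|=c^*$. By \eqref{edge}, $|w(y)|\geqslant c^*/2$ if $C_0\geqslant4e^6$. The second identity and \eqref{edge} now give \eqref{qm} for $v=w/\|w\|_\infty$. Finally, $v$ is supported in $\bigcup_{y\in S}D_y$, and a point $t\in D_y$ is reached by $\sigma_y[y,t]$, whose descent is at most $H+4$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Suppose the condition fails. Then there are $\xi_j$, with $|\xi_j|\geqslant j$ strictly increasing, and points $t_j$ at which no $(j,\xi_j)$-admissible loop is based. For large $j$, Lemma \ref{quasi} applies to $\omega_{\xi_j}$ and $t_j$ with
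\begin{equation}\label{par}
\Lambda=|\xi_j|^m,\qquad H=j\log|\xi_j|-4,\qquad \epsilon=|\xi_j|^{-j}.
\end{equation}
By \eqref{temp} it gives functions $v_j$ with
\begin{equation}\label{vj}
\|v_j\|_\infty=1,\qquad\|d_{\xi_j}v_j\|_{C^k}\leqslant C_k|\xi_j|^{\mu_k-j},
\end{equation}
where $C_k$ and $\mu_k$ do not depend on $j$. Hence $u=\sum_jv_j(t)e^{ix\cdot\xi_j}$ is a non-smooth distribution and $\LL u$ is smooth.
\end{proof}

\subsection{Sufficiency}

This half is the classical integration along paths, as in \cite{BCM,AGKM}. Let $\gamma$ go from $t$ to $t'$ and let $\Phi(s)=\int_{\gamma|[0,s]}\omega$. The derivative of $e^{i\Phi}v(\gamma)$ is $e^{i\Phi}(d_\omega v)(\dot\gamma)$, and $|e^{i\Phi}|\leqslant e^{h(\gamma,\Im\omega)}$. Therefore
\begin{equation}\label{trans}
\big|v(t)-e^{i\int_\gamma\omega}v(t')\big|\leqslant\ell(\gamma)\,e^{h(\gamma,\Im\omega)}\|d_\omega v\|_\infty .
\end{equation}
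From $dv=d_\omega v-iv\omega$ we also get
\begin{equation}\label{boot}
\|v\|_{C^{k+1}}\leqslant C_k\big(\|d_\omega v\|_{C^k}+(1+\|\omega\|_{C^k})\|v\|_{C^k}\big).
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Let $\LL u=f$ be smooth. Each $v=\widehat u(\cdot,\xi)$ is smooth, because locally $d(e^{i\Phi}v)=e^{i\Phi}\widehat f(\cdot,\xi)$, where $d\Phi=\omega_\xi$. For $|\xi|\geqslant K$, apply \eqref{trans} and \eqref{exp} to an admissible loop at each point. This gives
\begin{equation}\label{apriori}
\|v\|_\infty\leqslant C|\xi|^{3K}\|d_\xi v\|_\infty .
\end{equation}
By \eqref{boot}, \eqref{temp} and induction on $k$, all the norms $\|\widehat u(\cdot,\xi)\|_{C^k}$ decay rapidly.
\end{proof}

\subsection{Global solvability}

We first record a way of shortening paths. Fix $\rho_0>0$ smaller than the injectivity radius of $M$.

\begin{lemma}\label{short}
Let $A_1,\dots,A_\nu\subset M$, and assume that any two points of $A_i$ are joined in $A_i$ by a path of length at most $\rho\leqslant\rho_0$. Let $\sigma$ be a concatenation of finitely many arcs, each contained in some $A_i$. Then $\sigma$ is homologous in $M$ to the sum of a path with the same endpoints and finitely many loops, all contained in $\bigcup A_i$ and of length at most $\nu\rho$.

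In particular, for any path $\sigma$ and any $\rho\leqslant\rho_0/2$, the new path and loops can be taken in the open $\rho$-neighbourhood of $\sigma$, with length at most $C\rho^{1-n}$, where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
Every loop in $A_i$ is contractible in $M$. Write $\sigma=\sigma_1\cdots\sigma_l$ with $\sigma_j\subset A_{i_j}$, and argue by induction on $l$. If the $i_j$ are distinct, then $l\leqslant\nu$, and we replace each arc by one of length at most $\rho$ in the same set. Suppose that $i_j=i_{j'}=i$ with $j<j'$. Replace $\sigma_j\cdots\sigma_{j'}$ by a single arc in $A_i$, and close $\sigma_{j+1}\cdots\sigma_{j'-1}$ by another arc in $A_i$. We obtain a path and a loop, each with fewer than $l$ arcs, whose sum is homologous to $\sigma$.

For the last assertion, use the open balls of radius $\rho$ centred on a maximal $\rho$-separated subset of the image of $\sigma$. There are at most $C\rho^{-n}$ of them.
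\end{proof}

We say that $\xi$ is \emph{resonant} if all periods of $\omega_\xi$ lie in $2\pi\Z$. In this case $\Im\omega_\xi=dB_\xi$ on $M$, and we fix a maximum point $t_\xi$ of $B_\xi$. The kernel of $d_\xi$ is then spanned by $\exp(-i\int_{t_\xi}^t\omega_\xi)$, whose modulus is largest at $t_\xi$. If $\xi$ is not resonant, the kernel is trivial by \eqref{trans}.

\begin{theorem}\label{solv}
The system $\LL$ is globally solvable if and only if there is $K\geqslant2$ such that, for all $|\xi|\geqslant K$:
\begin{itemize}
\item[i)] if $\xi$ is not resonant, every point is the base of a $(K,\xi)$-admissible loop;
\item[ii)] if $\xi$ is resonant, any $t,t'\in M$ are joined by a path on which
\[
B_\xi\geqslant\min\{B_\xi(t),B_\xi(t')\}-K\log|\xi| .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Assume i) and ii). We claim that there are $C$ and $K'$ such that, for all $\xi$,
\begin{equation}\label{closed}
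\|v\|_\infty\leqslant C(1+|\xi|)^{K'}\|d_\xi v\|_\infty,
\end{equation}
provided that $v(t_\xi)=0$ when $\xi$ is resonant. For large non-resonant $\xi$ this is \eqref{apriori}. For large resonant $\xi$, join $t$ to $t_\xi$ as in ii) and shorten the path by Lemma \ref{short} with $\rho=|\xi|^{-m}$. The new path has polynomial length and descent at most $K\log|\xi|+1$, so \eqref{trans} applies. For each of the finitely many remaining $\xi$, apply \eqref{trans} to a minimizing geodesic from $t$ to $t_\xi$, or to a fixed loop with period outside $2\pi\Z$ conjugated by a minimizing geodesic.

Now let $\LL u_j\to f$. Subtract from each resonant coefficient of $u_j$ the element of $\ker d_\xi$ with the same value at $t_\xi$. By \eqref{closed} and \eqref{boot}, the resulting series are smooth and form a Cauchy sequence in $C^\infty$. Its limit solves $\LL u=f$.

Conversely, let the range be closed. By the open mapping theorem there are $C$ and $k$ with $\inf_{w\in\ker\LL}\|u-w\|_\infty\leqslant C\|\LL u\|_{C^k}$. Taking $u=v(t)e^{ix\cdot\xi}$ and passing to Fourier coefficients, we get
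\begin{equation}\label{omt}
\inf_{w\in\ker d_\xi}\|v-w\|_\infty\leqslant C(1+|\xi|)^k\|d_\xi v\|_{C^k}.
\end{equation}
Suppose that, for every $j$, condition i) or ii) fails with $K=j$ at some $|\xi_j|\geqslant j$. In the first case, take $v_j$ as in \eqref{vj}; the left side of \eqref{omt} equals $1$.

In the second case, some point $t_0$ cannot be joined to $t_{\xi_j}$ with descent at most $j\log|\xi_j|$. Lemma \ref{quasi}, with the parameters \eqref{par}, gives $v_j$ satisfying \eqref{vj} and $v_j(t_{\xi_j})=0$. For $w\in\ker d_{\xi_j}$ we have $\|w\|_\infty=|w(t_{\xi_j})|\leqslant\|v_j-w\|_\infty$, hence $\|v_j-w\|_\infty\geqslant1/2$. In both cases \eqref{omt} fails for large $j$.
\end{proof}

\section{Operators on the torus}\label{s3}

For a continuous real function $g$ on $\T^1$, set
\[
\Omega_\pm(g)=\max_I\Big(\pm\int_Ig\Big),\qquad \Omega(g)=\min\{\Omega_+(g),\Omega_-(g)\},
\]
where $I$ runs over the closed intervals of length between $0$ and $2\pi$. Passing to complementary arcs gives $\Omega_+(g)-\Omega_-(g)=\int_0^{2\pi}g$. Hence
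\[
\Omega(g)=\max_I\Big|\int_Ig\Big|-\Big|\int_0^{2\pi}g\Big| .
\]
Note that $\Omega(g)=0$ exactly when $g$ does not change sign, and that
\begin{equation}\label{Om}
\Omega(\lambda g)=|\lambda|\,\Omega(g)\quad(\lambda\in\R),\qquad|\Omega(g)-\Omega(\tilde g)|\leqslant\|g-\tilde g\|_{L^1}.
\end{equation}
We denote by $q_0(\xi)$ the mean of $q(\cdot,\xi)$ and put $L_0=D_t+q_0(D_x)$.

\begin{theorem}\label{single}
The operator \eqref{L} is globally hypoelliptic if and only if $L_0$ is globally hypoelliptic and $\Omega(\Im q(\cdot,\xi))=O(\log|\xi|)$.
\end{theorem}

For $q=(a+ib)(t)p(\xi)$ we have $\Im q=a\beta+b\alpha$. By \eqref{Om}, $\Omega(\Im q)$ equals both $|\beta|\Omega(a)+O(|\alpha|)$ and $|\alpha|\Omega(b)+O(|\beta|)$. This recovers the three cases of \cite[Theorem 4.2]{AGKM}. We prove Theorem \ref{single} together with its version for systems.

\begin{theorem}\label{product}
The system $D_{t_j}+q_j(t_j,D_x)$, $j=1,\dots,n$, is globally hypoelliptic on $\T^n\times\T^N$ if and only if there is $K$ such that, for each large $\xi$, some index $j=j(\xi)$ satisfies
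\begin{equation}\label{good}
\dist(q_{j0}(\xi),\Z)\geqslant|\xi|^{-K}\quad\text{and}\quad\Omega(\Im q_j(\cdot,\xi))\leqslant K\log|\xi| .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{single} and \ref{product}]
Here $\omega_\xi=\sum q_j(t_j,\xi)\,dt_j$. Write $g_j=\Im q_j(\cdot,\xi)$ and $\Omega_j=\Omega(g_j)$. Suppose that \eqref{good} holds. Run once along the $j$-th coordinate circle through a given point, forwards if $\int_0^{2\pi} g_j\geqslant0$ and backwards otherwise. The descent is at most $\Omega_j$ and the period is $\pm2\pi q_{j0}(\xi)$. So Theorem \ref{main} applies.

Conversely, let $K$ be as in Theorem \ref{main}. Suppose that, for some large $\xi$, no index satisfies \eqref{good} with $3K$ in place of $K$. Call $j$ \emph{deep} if $\Omega_j>3K\log|\xi|$. The other indices satisfy $\dist(q_{j0}(\xi),\Z)<|\xi|^{-3K}$.

Let $B_j$ be a primitive of $g_j$ on $\R$. Choose $s_j\leqslant\tau_j\leqslant s_j+2\pi$ to maximize
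\[
B_j(\tau_j)-\max\{B_j(s_j),B_j(s_j+2\pi)\}.
\]
The maximum is $\Omega_-(g_j)$ if $\int_0^{2\pi} g_j\geqslant0$, and $\Omega_+(g_j)$ otherwise, so it equals $\Omega_j$. Thus $B_j\leqslant B_j(\tau_j)$ on $I_j=[s_j,s_j+2\pi]$, and $B_j\leqslant B_j(\tau_j)-\Omega_j$ at both endpoints.

Lift to $\R^n$ an admissible loop based at $(\tau_1,\dots,\tau_n)$. If $j$ is not deep, then $B_j\leqslant B_j(\tau_j)+1$ along the lift, since the length is at most $|\xi|^K$ and $|\Im q_{j0}(\xi)|<|\xi|^{-3K}$. If some deep coordinate reached an endpoint of its interval, then at the first such time the running integral of $\Im\omega_\xi$ would be at most $n-3K\log|\xi|<-K\log|\xi|$. This is impossible, so the deep coordinates have winding number zero. The period of the loop is therefore within $n|\xi|^{K}|\xi|^{-3K}<|\xi|^{-K}$ of $2\pi\Z$, a contradiction.

This proves Theorem \ref{product}. For $n=1$, apply it to $L_0$, for which $\Omega=0$. It shows that the first inequality in \eqref{good} characterizes the global hypoellipticity of $L_0$. Theorem \ref{single} follows.
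\end{proof}

\subsection{Order of vanishing}

Let $L=D_t+(a+ib)(t)P(D_x)$. Assume that $a\geqslant0$ has only zeros $t_j$ of finite orders $m_j$, and let $l_j\in\{0,1,\dots,\infty\}$ be the order of vanishing of $b$ at $t_j$. For $\sigma=\pm$, let $J_\sigma$ be the set of those $j$ for which $l_j<m_j$ and $\sigma b$ takes negative values arbitrarily close to $t_j$. Put
\[
\kappa_\sigma=\min_{j\in J_\sigma}\frac{m_j+1}{m_j-l_j},\qquad \kappa_\sigma=\infty\ \text{ if }J_\sigma=\emptyset .
\]

\begin{theorem}\label{order}
Suppose that $\alpha(\xi)=o(\beta(\xi))$, and let $\sigma(\xi)$ be the sign of $\alpha(\xi)\beta(\xi)$. Then $L$ is globally hypoelliptic if and only if $L_0$ is globally hypoelliptic and
\[
|\beta(\xi)|\,|\alpha(\xi)/\beta(\xi)|^{\kappa_{\sigma(\xi)}}=O(\log|\xi|).
\]
The left side is read as zero if $\alpha(\xi)=0$ or $\kappa_{\sigma(\xi)}=\infty$.
\end{theorem}

\begin{example}
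Let $a=(1-\cos t)^2$, $b=\sin t$ and $p(\xi)=|\xi|^\mu+i|\xi|^\nu$, with $0<\mu<\nu$. Then $L_0$ is globally hypoelliptic and $\kappa_\pm=5/3$. So $L$ is globally hypoelliptic if and only if $\mu\leqslant2\nu/5$. The sufficient condition of \cite[Theorem 5.7]{AGKM}, which corresponds to the exponent $1+1/m_j$, covers only $\mu\leqslant\nu/5$.
\end{example}

\begin{proof}[Proof of Theorem \ref{order}]
By Theorem \ref{single} and \eqref{Om}, it is enough to show that
\begin{equation}\label{asym}
\Omega(a+sb)\asymp|s|^{\kappa_\sigma}\quad\text{for small $s$ of sign $\sigma$},
\end{equation}
where $|s|^\infty=0$. For small $s$ the mean of $a+sb$ is positive, so $\Omega=\Omega_-$. The function $a+sb$ is positive outside small fixed neighbourhoods of the $t_j$. It is also non-negative near $t_j$ if $j\notin J_\sigma$, because there $|b|\leqslant Ca$ or $sb\geqslant0$.

Let $j\in J_\sigma$ and $\rho=|s|^{1/(m_j-l_j)}$. Near $t_j$ we have $a\asymp|t-t_j|^{m_j}$ and $|b|\asymp|t-t_j|^{l_j}$. Hence the negative part of $a+sb$ is supported in $|t-t_j|\leqslant C\rho$ and is bounded by $C|s|\rho^{l_j}$. On one side of $t_j$ we have $a+sb\leqslant-c|s||t-t_j|^{l_j}$ on an interval of length $c\rho$. Thus $\Omega_-(a+sb)$ is comparable to the largest of the numbers $|s|\rho^{l_j+1}=|s|^{(m_j+1)/(m_j-l_j)}$.
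\end{proof}

\begin{remark}
Let $a$ and $b$ be real analytic and linearly independent. The function $(\alpha,\beta)\mapsto\Omega(a\beta+b\alpha)$ is continuous and homogeneous. After a rotation of the $(\alpha,\beta)$-plane, \eqref{asym} gives its size near every direction in which it vanishes. So Theorem \ref{single} is explicit in this case for every symbol $p$.
\end{remark}

\subsection{Sums of homogeneous operators}

Consider
\begin{equation}\label{sum}
L=D_t+\sum_{j=1}^Nc_j(t)P_j(D_{x_j}),
\end{equation}
where $c_j\in C^\infty(\T^1)$ and $p_j(\xi_j)=|\xi_j|^{m_j}p_j(\pm1)$ for $\pm\xi_j>0$, with arbitrary $m_j\in\R$. Let $J=\{j:m_j>0\}$ and $g_j^\pm=\Im(c_j\,p_j(\pm1))$.

\begin{theorem}\label{hom}
The operator \eqref{sum} is globally hypoelliptic if and only if $L_0$ is globally hypoelliptic and, for each choice of signs $(\sigma_j)_{j\in J}$, the functions $g_j^{\sigma_j}$, $j\in J$, are all non-negative, or all non-positive, or all real multiples of one function that does not change sign.
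\end{theorem}

\begin{proof}
We have $\Im q(\cdot,\xi)=\sum_{j\in J}|\xi_j|^{m_j}g_j^{\sigma_j}+O(1)$, where $\sigma_j$ is the sign of $\xi_j$ (either sign if $\xi_j=0$). Under the stated condition the sum does not change sign. Then $\Omega(\Im q)=O(1)$, and Theorem \ref{single} applies.

Conversely, let $L$ be globally hypoelliptic. Fix signs $\sigma_j$, write $g_j=g_j^{\sigma_j}$, and let $\lambda_j\geqslant0$ be not all zero. Take $\xi_j=\sigma_j\lfloor(R\lambda_j)^{1/m_j}\rfloor$ for $j\in J$, and $\xi_j=0$ otherwise. As $R\to\infty$, the functions $R^{-1}\Im q(\cdot,\xi)$ converge uniformly to $\sum\lambda_jg_j$, while $\log|\xi|=O(\log R)$. By Theorem \ref{single} and \eqref{Om}, $\Omega(\sum\lambda_jg_j)=0$.

So no non-negative combination of the $g_j$ changes sign. If $g_j\geqslant0$ and $g_k\leqslant0$ are both non-zero, some $g_j+\lambda g_k$ with $\lambda>0$ has mean zero, and therefore vanishes identically. Consequently, if both signs occur, all the $g_j$ are proportional.
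\end{proof}

\begin{example}
The operator $D_t+i\cos^2(t)|D_{x_1}|+i\sin^2(t)D_{x_2}^2$ is globally hypoelliptic. Its degrees are coprime and its coefficients are linearly independent. Thus Theorem 6.5 and Corollary 6.6 in the arXiv version of \cite{AGKM} need a further hypothesis on the signs of the symbols.
\end{example}

\section{Real-valued symbols}\label{s4}

Let $a$ and $b$ be smooth closed real $1$-forms on $M$, and let $p$ be a real-valued symbol of polynomial growth. We study
\begin{equation}\label{R}
\LL=d_t+i(a+ib)\wedge P(D_x),\qquad\text{that is,}\quad\omega_\xi=p(\xi)(a+ib).
\end{equation}

\begin{definition}
A \emph{trap} of $b$ is a pair $(W,B)$, where $W\subset M$ is non-empty, open and connected, and $B$ is a primitive of $b$ on a neighbourhood of $\overline W$ that vanishes on $\partial W$ and nowhere in $W$.
\end{definition}

If $b$ is exact, then $M$ with any zero-free primitive is a trap. Fix loops $\gamma_1,\dots,\gamma_r$ whose classes form a basis of $H_1(M;\Z)$ modulo torsion. The coordinates of the class of a loop $\gamma$ in this basis are $O(\ell(\gamma))$, as one sees by integrating a dual basis of closed forms.

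\begin{theorem}\label{real}
The system \eqref{R} is globally hypoelliptic if and only if there is $K\geqslant2$ such that, for all $|\xi|\geqslant K$:
\begin{itemize}
\item[i)] $\dz{p(\xi)\int_{\gamma_i}(a+ib)}\geqslant|\xi|^{-K}$ for some $i$;
\item[ii)] every trap $(W,B)$ with $\sup_Wp(\xi)B\geqslant K\log|\xi|$ contains a loop $\gamma$ with $\ell(\gamma)\leqslant|\xi|^K$ and $\dz{p(\xi)\int_\gamma a}\geqslant|\xi|^{-K}$.
\end{itemize}
\end{theorem}

The periods of $b$ do not appear in ii). To prove this we must exclude regions in which $b$ is extremely small but not exact.

\subsection{Closed forms near their zeros}

We write $U_\eta=\{t\in M:|b(t)|<\eta\}$.

\begin{proposition}\label{exact}
Every smooth closed real $1$-form $b$ on $M$ is exact on $U_\eta$ for some $\eta>0$.
\end{proposition}

The proof combines Cramer's rule with the semialgebraic approximation used in Yomdin's quantitative Sard theorem. We need the following result \cite[Chapter 4, in particular Theorem 4.12]{YC}. If $F$ is a real polynomial of degree at most $d$ and $Q\subset\R^n$ is a closed ball of radius $\rho$, then $\{F\leqslant0\}\cap Q$ has at most $C(n,d)$ connected components, and any two points of one component are joined in it by a path of length at most $C(n,d)\rho$.

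\begin{proof}
Let $V_\eta\subset H_1(M;\R)$ be the span of the classes of loops in $U_\eta$. These spaces decrease as $\eta$ decreases, so $V_\eta=V$ for all $\eta\leqslant\eta_0$. We must show that the class of $b$ annihilates $V$. Let $s=\dim V$, which we may assume positive. The integral classes in $V$ form a lattice; let $e_1,\dots,e_s$ be a basis of it. Put $k=sn$. The constants below do not depend on the small parameter $\rho$.

Using a fixed finite atlas, cover $M$ by the interiors of $O(\rho^{-n})$ closed coordinate balls $Q$ of radius $\rho$. Let $T_Q$ be the vector of Taylor polynomials of degree $k-1$ of the coefficients of $b$ at the centre of $Q$. The remainder is $O(\rho^k)$ on $Q$. Hence, for suitable $C_1$ and $C_2$,
\[
U_{\rho^k}\cap Q\subset A_Q:=\{t\in Q:|T_Q(t)|^2\leqslant C_1\rho^{2k}\}\subset U_{C_2\rho^k}.
\]
The sets $A_Q$ have $O(\rho^{-n})$ components in all, and any two points of a component are joined in it by a path of length $O(\rho)$.

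A loop in $U_{\rho^k}$ splits into finitely many arcs, each lying in one of these components. By Lemma \ref{short}, it is homologous to a sum of loops in $U_{C_2\rho^k}$ of length $O(\rho^{1-n})$. For small $\rho$ we have $V_{\rho^k}=V_{C_2\rho^k}=V$. So we can choose $s$ of these short loops, $\lambda_1,\dots,\lambda_s$, whose classes form a basis of $V$. Write $[\lambda_i]=\sum_jk_{ij}e_j$. The $k_{ij}$ are integers, $k_{ij}=O(\rho^{1-n})$, and $|\det(k_{ij})|\geqslant1$. Moreover,
\[
\sum_jk_{ij}\langle b,e_j\rangle=\int_{\lambda_i}b=O(\rho^{k+1-n}).
\]
By Cramer's rule, $\langle b,e_j\rangle=O(\rho^{k+s(1-n)})=O(\rho^s)$. Letting $\rho\to0$, we get $\langle b,e_j\rangle=0$ for all $j$.
\end{proof}

\begin{lemma}\label{dich}
There are $\kappa,C>0$ such that, for every $0<\delta\leqslant\kappa/2$ and every $t\in M$, one of the following holds.
\begin{itemize}
\item[(A)] There is a trap $(W,B)$ with $t\in W$ and $B(t)=\delta$. Each $t'\in W$ is reached from $t$ by a path $\sigma$ with $\int_\sigma b=B(t')-\delta$.
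\item[(B)] There is a path $\sigma$ starting at $t$ with $\int_\sigma b\geqslant\kappa/2$.
\end{itemize}
In both cases we can arrange that $\ell(\sigma)\leqslant C\delta^{1-n}$ and $h(\sigma,b)\leqslant2\delta$.
\end{lemma}

\begin{proof}
Choose $\eta$ such that $b=dB_0$ on $U_{3\eta}$. By compactness there is $\ell_0>0$ with the following property: from any point outside $U_\eta$, the geodesic in the direction dual to $b$ satisfies $b(\dot\sigma)\geqslant\eta/2$ for a length $\ell_0$. Put $\kappa=\eta\ell_0/2$. If $t\notin U_\eta$, this segment gives (B).

Let $t\in U_\eta$, and let $W$ be the component containing $t$ of the set of points of $U_{2\eta}$ where $B_0>B_0(t)-\delta$. Take $\rho=c\delta$, with $c$ so small that $\rho\leqslant\rho_0/2$, $\rho\|b\|_\infty\leqslant\delta$, and the $\rho$-neighbourhood of $U_{2\eta}$ lies in $U_{3\eta}$. By Lemma \ref{short}, each $t'\in W$ is reached from $t$ by a path in $U_{3\eta}$ of length $O(\delta^{1-n})$ on which $B_0\geqslant B_0(t)-2\delta$. The integral of $b$ on this path is $B_0(t')-B_0(t)>-\delta$.

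If $W\subset U_\eta$, then $\overline W\subset U_{2\eta}$, so $B=B_0-B_0(t)+\delta$ vanishes on $\partial W$ and (A) holds. Otherwise, go to a point $t'\in W\setminus U_\eta$ and continue along the geodesic segment above. This gives (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Suppose that $\LL$ is globally hypoelliptic, and let $K_0$ be the constant of Theorem \ref{main}. The class of an admissible loop has coordinates $O(|\xi|^{K_0})$. Since $\dz{\cdot}$ is subadditive, i) holds for large $K$. If $K>K_0$ and $(W,B)$ is as in ii), a $(K_0,\xi)$-admissible loop based at a maximum point of $p(\xi)B$ in $W$ cannot reach $\partial W$. It therefore lies in $W$, where $b$ is exact, and ii) follows.

Conversely, assume i) and ii). Fix a large $\xi$ and a point $t$. We construct a loop at $t$ that is admissible with a constant independent of $\xi$ and $t$. By i), $p=p(\xi)\neq0$. We assume $p>0$; the other case follows by changing the signs of $p$, $a$ and $b$. Put $\delta=K\log|\xi|/p$.

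If $\delta>\kappa/2$, then $p=O(\log|\xi|)$, and paths of bounded length have descent $O(\log|\xi|)$ with respect to $pb$. In this case we conjugate the loop $\gamma_i$ of i) by a minimizing geodesic from $t$.

Let $\delta\leqslant\kappa/2$. Then $p\geqslant1$ and $\delta^{-1}\leqslant p$. Fix an integer $J$ with $J\kappa/2\geqslant1+\|b\|_\infty\operatorname{diam}M$. Apply Lemma \ref{dich} at $t$. As long as (B) holds, follow the resulting path and apply the lemma again at its endpoint, at most $J$ times. The path $\tau$ obtained in this way has polynomial length, $h(\tau,b)\leqslant2\delta$ and $\int_\tau b\geqslant0$.

If (B) occurs $J$ times, close $\tau$ by a minimizing geodesic. The resulting loop has descent at most $2\delta$, and the integral of $b$ on it is at least $1$. So its $\omega_\xi$-period is at distance at least $1$ from $2\pi\Z$.

Otherwise (A) holds at the endpoint of $\tau$, and the trap satisfies $\sup_WpB\geqslant p\delta=K\log|\xi|$. Let $\gamma\subset W$ be given by ii), and let $\sigma$ be the path in (A) to its base point. Consider the loop $\tau\sigma\gamma\sigma^{-1}\tau^{-1}$. On $\gamma$ the running integral of $b$ is $\int_\tau b+B-\delta\geqslant-\delta$. Since $\int_\gamma b=0$, the return trip repeats the values taken on $\tau\sigma$. So this loop also has descent at most $2\delta$, and its $\omega_\xi$-period is $p\int_\gamma a$.

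In both cases the length is polynomial and the descent with respect to $pb$ is at most $2K\log|\xi|$. Theorem \ref{main} completes the proof.
\end{proof}

\subsection{Vector fields}

Let now $N=1$ and $\LL=d_t+(a+ib)\wedge\partial_x$, so that $p(\xi)=\xi$. We say that $a$ is \emph{rational on $W$} if, for some integer $q\geqslant1$, we have $q\int_\gamma a\in2\pi\Z$ for all loops $\gamma$ in $W$. Consider the following condition: there are $C,\mu>0$ such that, for every loop $\gamma$ in $M$,
\begin{equation}\label{WD}
\dz{\textstyle\int_\gamma a}=0\quad\text{or}\quad\dz{\textstyle\int_\gamma a}\geqslant C^{-1}(1+\ell(\gamma))^{-\mu}.
\end{equation}
It holds when the periods of $a/2\pi$ are algebraic, by Liouville's inequality. It also holds for almost every cohomology class, by the Borel--Cantelli lemma.

\begin{corollary}\label{top}
If $a$ satisfies \eqref{WD}, then $\LL$ is globally hypoelliptic if and only if $b$ has no trap on which $a$ is rational.
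\end{corollary}

\begin{proof}
If $a$ is rational on a trap $(W,B)$, condition ii) of Theorem \ref{real} fails for the large multiples $\xi$ of $q$ that have the sign of $B$.

Suppose that there is no such trap. Let $\xi$ be large and $\sup_W\xi B>1$. A component $W'$ of $\{t\in W:\xi B>1\}$ is again a trap, so it contains a loop on which the integral of $\xi a$ is not in $2\pi\Z$. For $\rho=|\xi|^{-1}(1+\|b\|_\infty)^{-1}$, the $\rho$-neighbourhood of $W'$ lies in $W$. By Lemma \ref{short}, $W$ contains a loop $\gamma$ of length $O(|\xi|^{n-1})$ with $\xi\int_\gamma a\notin2\pi\Z$. Applying \eqref{WD} to $\gamma$ traversed $|\xi|$ times, we obtain ii).

Condition i) is clear if $b$ is not exact. If $b$ is exact, it follows from ii) for the trap $M$, by subadditivity.
\end{proof}

Let $\widehat M$ be the minimal covering of $b$, that is, the covering associated with the kernel of the period map on $\pi_1(M)$; see \cite{BKNZ,HZ1}. Let $\widehat B$ be a primitive of the pull-back of $b$. The next result is due to F. Cardoso and J. Hounie \cite{CH} for exact forms, and to Hounie and Zugliani \cite{HZ1,HZ3} for analytic forms, Morse forms and forms on orientable surfaces.

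\begin{corollary}\label{imag}
Let $b$ be any smooth closed real $1$-form on $M$. Then $\LL=d_t+ib\wedge\partial_x$ is globally solvable if and only if the sets $\{\widehat B>c\}$ and $\{\widehat B<c\}$ are connected for all $c\in\R$. It is globally hypoelliptic if and only if, in addition, $b$ is not exact.
\end{corollary}

\begin{proof}
If $b$ is exact, then $M$ is a trap and $\LL$ is not globally hypoelliptic. Every $\xi$ is resonant, with $B_\xi=\xi\widehat B$. Letting $\xi\to\pm\infty$, we see that condition ii) of Theorem \ref{solv} is equivalent to the stated connectedness.

Let $b$ be non-exact. Only $\xi=0$ is resonant. By Theorems \ref{main} and \ref{solv} and Corollary \ref{top}, both properties are equivalent to the absence of traps. A trap lifts to a relatively compact component of a semilevel set of $\widehat B$. That set is then disconnected, since $\widehat B$ is unbounded above and below.

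Suppose that there are no traps. Then (B) always holds in Lemma \ref{dich}. Iterating it with small $\delta$, we join any point of $\{\widehat B>c\}$, inside this set, to points where $\widehat B$ is arbitrarily large. It remains to join two such points $t$ and $t'$.

The deck group is isomorphic to the group of periods of $b$. It is therefore abelian, and it has finitely many generators $g_i$ with $\widehat B\circ g_i>\widehat B$. Let $F\subset\widehat M$ be a compact path-connected set that meets every $g_iF$ and whose translates cover $\widehat M$. Let $t\in gF$ and $t'\in g'F$. Since the group is abelian, $gg^+=g'g^-$ for some products $g^\pm$ of non-negative powers of the $g_i$. Multiplying by one generator at a time, we obtain chains of translates of $F$ from $gF$ and from $g'F$ to $gg^+F$. On these chains
\[
\widehat B\geqslant\min\{\widehat B(t),\widehat B(t')\}-\operatorname{osc}_F\widehat B>c .
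\]
Thus $\{\widehat B>c\}$ is connected. For $\{\widehat B<c\}$, replace $b$ by $-b$.
\end{proof}

The criteria for analytic forms in \cite{BCM,HZ2} require $a$ to be neither rational nor Liouville on each of certain sets determined by $b$. For smooth forms one might hope to drop \eqref{WD} by imposing this condition on every trap. We finish by showing that this is not sufficient. (The paper \cite{HZ3} contains statements for exact $b$ in higher dimension, which we have not been able to compare with this example.)

\begin{example}\label{counter}
Let $M=\T^3$, with coordinates $(y_1,y_2,z)$. Take a Liouville number $\lambda$ and coprime integers $p_j,q_j$ with $q_j\geqslant2^j$ and $0<|q_j\lambda-p_j|\leqslant q_j^{-j^2}$. Almost every real number is irrational and non-Liouville. So there is $s>0$ such that all the numbers $s(q_j\lambda-p_j)$ are irrational and non-Liouville.

Let $\phi\in C_c^\infty(\R)$ be even, supported in $[-1,1]$ and strictly decreasing on $[0,1]$, with $\phi(0)=1$. Define $a=s(\lambda\,dy_1-dy_2)$ and $b=dB$, where
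\[
B=\sum_{j\geqslant1}q_j^{-j}\,\phi\big(2^{j+2}(z-2^{-j})\big)\big(1+\cos(p_jy_1-q_jy_2)\big),\qquad|z|\leqslant\pi .
\]
The terms have disjoint supports and $C^k$ norms $O(q_j^{k-j})$, so $B$ is smooth. The set $W_j$ where the $j$-th term is positive is a solid torus, and $(W_j,B)$ is a trap. Its core is the loop $\Gamma_j(\theta)=(q_j\theta,p_j\theta,2^{-j})$, $0\leqslant\theta\leqslant2\pi$, and $\int_{\Gamma_j}a=2\pi s(q_j\lambda-p_j)$.

Every trap is a component of a set $\{B>c\}$ or $\{B<c\}$. From any point of $W_j$ we can move to $\Gamma_j$ without decreasing $B$, so a component of the first kind contains some $\Gamma_j$. From any point of $M$ we can move in $z$, without increasing $B$, to a torus $\{z=\text{const}\}$ on which $B\equiv0$. So a component of the second kind contains a loop homologous to $\Gamma_1$. Hence, on every trap, $a/2\pi$ has an irrational non-Liouville period.

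Nevertheless, $\LL$ is not globally hypoelliptic. For $\xi_j=q_j^{2j}$ we have $\sup_{W_j}\xi_jB=2\sqrt{\xi_j}$. A loop $\gamma\subset W_j$ of length at most $\xi_j^K$ is homologous to $k\Gamma_j$ with $|k|\leqslant\xi_j^K$. Therefore
\[
\Big|\xi_j\int_\gamma a\Big|\leqslant2\pi s\,\xi_j^{K+1-j/2}<\xi_j^{-K}
\]
for large $j$. Condition ii) of Theorem \ref{real} fails for every $K$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ADLN} G. Ara\'ujo, P. L. Dattori da Silva, B. de Lessa Victor and V. Novelli, \emph{Global properties of the differential complex associated to closed, nonsingular $1$-forms on compact manifolds}, arXiv:2606.26310.

\bibitem{AFJR} G. Ara\'ujo, I. A. Ferra, M. R. Jahnke and L. F. Ragognette, \emph{Global solvability and cohomology of tube structures on compact manifolds}, Math. Ann. (2024).

\bibitem{AGKM} F. de \'Avila Silva, R. B. Gonzalez, A. Kirilov and C. de Medeira, \emph{Global hypoellipticity for a class of pseudo-differential operators on the torus}, J. Fourier Anal. Appl. 25 (2019); arXiv:1612.02033.

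\bibitem{AM} F. de \'Avila Silva and C. de Medeira, \emph{Global hypoellipticity for a class of overdetermined systems of pseudo-differential operators on the torus}, arXiv:2007.07712.

\bibitem{BCM} A. P. Bergamasco, P. D. Cordaro and P. A. Malagutti, \emph{Globally hypoelliptic systems of vector fields}, J. Funct. Anal. 114 (1993), 267--285.

\bibitem{BKNZ} A. P. Bergamasco, A. Kirilov, W. V. L. Nunes and S. L. Zani, \emph{On the global solvability for overdetermined systems}, Trans. Amer. Math. Soc. 364 (2012), 4533--4549.

\bibitem{CH} F. Cardoso and J. Hounie, \emph{Global solvability of an abstract complex}, Proc. Amer. Math. Soc. 65 (1977), 117--124.

\bibitem{CKMT} S. Coriasco, A. Kirilov, W. A. A. de Moraes and P. M. Tokoro, \emph{Global hypoellipticity for involutive systems on non-compact manifolds}, arXiv:2505.01889.

\bibitem{CKW} S. Coriasco, P. Kleinhenz and J. Wunsch, \emph{Hypoellipticity on time-periodic space-times}, arXiv:2609.01774.

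\bibitem{G} R. B. Gonzalez, \emph{Global solvability for a class of pseudodifferential operators on the torus} (cited from memory; publication data not verified).

\bibitem{GW} S. J. Greenfield and N. R. Wallach, \emph{Global hypoellipticity and Liouville numbers}, Proc. Amer. Math. Soc. 31 (1972), 112--114.

\bibitem{H} J. Hounie, \emph{Globally hypoelliptic and globally solvable first order evolution equations}, Trans. Amer. Math. Soc. 252 (1979), 233--248.

\bibitem{HZ1} J. Hounie and G. Zugliani, \emph{Global solvability of real analytic involutive systems on compact manifolds}, Math. Ann. 369 (2017), 1177--1209.

\bibitem{HZ2} J. Hounie and G. Zugliani, \emph{Global solvability of real analytic involutive systems on compact manifolds. Part 2}, Trans. Amer. Math. Soc. 371 (2019), 5157--5178.

\bibitem{HZ3} J. Hounie and G. Zugliani, \emph{Tube structures of co-rank 1 with forms defined on compact surfaces}, J. Geom. Anal. 31 (2021), 2540--2567.

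\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
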